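\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\title[The Petrovskii--Oleinik bound for quintics]{The Petrovskii--Oleinik bound is attained by a real quintic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonsingular real quintic surface whose real part consists of a projective plane and $22$ spheres. Its Euler characteristic is $45$, so the upper Petrovskii--Oleinik bound is sharp in degree five. We also raise the known lower bound for the maximal number of solitary points on a real quintic from $12$ to $22$.
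\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Petrovskii--Oleinik inequalities}

Let $X\subset\mathbb{P}^3$ be a nonsingular surface of degree $d$ defined by a real polynomial, and let $\R X\subset\RP^3$ be its set of real points. Hilbert's sixteenth problem asks about the number and the shape of the components of $\R X$. One of the basic restrictions was proved by Petrovskii and Oleinik in 1949 \cite{PO}:
\begin{equation}\label{PO}
2-h^{1,1}\;\leq\;\chi(\R X)\;\leq\;h^{1,1},\qquad h^{1,1}=\frac{2d^3-6d^2+7d}{3}.
\end{equation}
Here $\chi$ is the Euler characteristic. These are also known as the Comessatti inequalities; see the survey \cite{DK}.

Viro \cite{Viro} showed that the lower bound is attained in every degree. The upper bound is more delicate. For $d=1,2,3,4$ it equals $1,2,7,20$. It is attained by a plane, by an ellipsoid and by a quartic with ten spheres \cite{Rohn}, but the largest Euler characteristic of a real cubic is only $3$.

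\begin{remark}
Arnold \cite{Arnold} interpreted (\ref{PO}) as a bound for the index of a polynomial vector field and raised the question of its sharpness. Khovanskii \cite{Khovanskii} answered it for arbitrary polynomial vector fields. This does not decide the question for surfaces, where the field must be a gradient.
\end{remark}

\subsection{Real quintic surfaces}

Five is the first degree in which the possible topological types of $\R X$ are not known. In this degree, (\ref{PO}) reads
\[
-43\leq\chi(\R X)\leq 45 .
\]

Kharlamov \cite{Kharlamov} constructed a quintic with $21$ components, and Itenberg and Kharlamov \cite{IK} one with $22$. Both constructions use Horikawa's theorem \cite{Horikawa} that certain double covers of a quadric cone deform to quintics. The record of $23$ components is due to Orevkov \cite{Orevkov}. His surface consists of $22$ spheres and a projective plane with two handles, so its Euler characteristic is $41$. To our knowledge, this is the largest value that has been realized.

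\subsection{Main result}

We write $kS^2$ for the disjoint union of $k$ spheres.

\begin{theorem}\label{main}
Let $k\geq0$ be an integer. There is a nonsingular real quintic surface $X\subset\mathbb{P}^3$ with
\[
\R X\cong\RP^2\sqcup kS^2
\]
if and only if $k\leq22$. In particular, the maximal Euler characteristic of the real part of a nonsingular real quintic surface is $45$.
\end{theorem}

\subsection{Solitary points}

A \emph{solitary point} of a real surface is an ordinary double point with local equation $u^2+v^2+w^2=0$. Brugall\'e and Labs \cite{BL} showed that the maximal number of solitary points on a real quintic lies between $12$ and $24$. We deduce Theorem \ref{main} from the following result, which reduces this range to $22$, $23$ or $24$.

\begin{theorem}\label{solitary}
There is a real quintic form $F(x,y,z,t)$ whose zero set in $\RP^3$ is the disjoint union of
\begin{enumerate}
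\item a surface diffeomorphic to $\RP^2$, on which $dF\neq0$;
\item $22$ points of the affine chart $t=1$, each of which is a nondegenerate local minimum of $F(x,y,z,1)$.
\end{enumerate}
In particular, the quintic $\{F=0\}$ has $22$ solitary points.
\end{theorem}

\subsection{Sketch of the proof of Theorem \ref{solitary}}

Suppose that $D(x,y)$ is a polynomial of degree six whose leading form is the square of a cubic form $c$. If $h(x,y)$ has degree two, then
\[
(z^2-h+\delta c)^2-\delta^2D
\]
has degree five. For small $\delta$, its zero set consists of a sheet near the plane at infinity and of a part near the quadric $z^2=h$. The second part lies over the set $\{D\geq0\}$.

We choose $D$ and an elliptic disc $\{h\geq0\}$ on which $D\leq0$, with nine zeros in the interior and four on the boundary. Each interior zero lifts to two solitary points. After a small correction of $h$, each boundary zero gives one more. The total is $2\cdot9+4=22$.

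To find $D$ and $h$, we start from a sextic with threefold symmetry. Its real locus is one oval and one very degenerate isolated point. We split this point into nine, and we inscribe in the oval an explicit conic that touches it four times.

Perturbing a doubled surface is a classical source of examples; see \cite{Viro}. The limit we use, a double cover of a quadric whose branch curve is everywhere tangent to a plane section, appears over $\mathbb{C}$ in Rana's study of stable quintics \cite{Rana}. The proof below does not rely on these works. Apart from explicit computations, it uses only the implicit function theorem and the Morse lemma.

\section{Proof of Theorem \ref{solitary}}

We use coordinates $(x:y:t)$ on $\RP^2$ and $(x:y:z:t)$ on $\RP^3$. In the chart $t=1$, a form is identified with the corresponding polynomial. Recall that a form of even degree has a well-defined sign at every real projective point. Put
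\[
R=x^2+y^2,\qquad s=x^3-3xy^2,\qquad c=3x^2y-y^3 .
\]
In polar coordinates, $R=r^2$, $s=r^3\cos3\varphi$ and $c=r^3\sin3\varphi$. Hence $R^3=s^2+c^2$.

\subsection{A sextic and an inscribed conic}

Consider the sextic form
\[
D_0=R^3-(s+Rt)^2 .
\]
Its only real zero with $R=0$ is the origin $(0:0:1)$. Every other real zero has a unique representative with $R=1$ and $s+Rt=1$. These zeros therefore form an embedded circle, parametrized by
\[
\gamma(\varphi)=(\cos\varphi,\ \sin\varphi,\ 1-\cos3\varphi),\qquad\varphi\in\R/2\pi\mathbb{Z}.
\]
Along $\gamma$ we have $\partial_tD_0=-2$, so all these zeros are regular.

Let $\tau=(1+\sqrt5)/2$ and
\[
h_0=\tau^{-5}\,t(2x+t)-y^2 .
\]
This quadratic form has one positive and two negative squares. Thus $\{h\geq0\}\subset\RP^2$ is a closed disc for every quadratic form $h$ close to $h_0$.

\begin{lemma}\label{contact}
The function $h_0\circ\gamma$ is nonpositive. Its zeros are $0$, $\pi$ and $\pm\pi/5$, and its second derivative is negative at each of them.
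\end{lemma}

\begin{proof}
Put $m=1+2\cos\varphi$. At the point $\gamma(\varphi)$,
\[
t=(1-\cos\varphi)\,m^2,\qquad 2x+t=(1+\cos\varphi)(4m-m^2-2).
\]
It follows that
\[
h_0(\gamma(\varphi))=-\tau^{-5}\sin^2\varphi\,\bigl(m^4-4m^3+2m^2+\tau^5\bigr).
\]
Using $\tau^2=\tau+1$, one checks the identity
\[
m^4-4m^3+2m^2+\tau^5=(m-\tau^2)^2\,(m^2+2\tau^{-1}m+\tau).
\]
The last factor is positive, since $\tau^{-2}<\tau$. The function $m-\tau^2=2\cos\varphi-\tau$ vanishes exactly at $\pm\pi/5$, and these zeros are simple.
\end{proof}

We shall modify $D_0$ inside the small disc
\[
U=\{t=1,\ r\leq 1/10\}.
\]
Since $\tau^5<12$, we have $h_0>0.8/12-0.01>0$ on $U$. In particular, $\gamma$ does not meet $U$.

\subsection{Nine zeros near the origin}

\begin{lemma}\label{nine}
For every sufficiently small $b>0$ there is a number $\kappa\in(b,9b/8]$ such that the form
\[
D_b=(R-bt^2)^2(R-\kappa t^2)-(s+Rt-bt^3)^2
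\]
is nonpositive on $U$ and has exactly nine zeros there. These zeros lie in the interior of $U$ and are nondegenerate local maxima.
\end{lemma}

\begin{proof}
We work in the chart $t=1$, with $9b/8<1/100$. Let $a\in(\sqrt b,1/10)$ be the solution of $a^2-a^3=b$. For $r\in[a,1/10]$, put
\[
n(r)=\frac{r^3}{r^2-b},\qquad e(r)=1-n(r),\qquad\psi(r)=r^2-e(r)^2 .
\]
Since $r^2-r^3$ is increasing on this interval, $e(a)=0$ and $0<e(r)<1$ for $r>a$.

We first show that $\psi$ has a unique maximum point, and that this maximum is nondegenerate. Let $I$ be the set of $r\in[a,1/10]$ with $e(r)\leq r$, or equivalently $\psi(r)\geq0$. On $I$ we have $n\geq9/10$. Hence $r^2-b\leq\frac{10}{9}r^3\leq r^2/9$, that is,
\begin{equation}\label{small}
r^2\leq 9b/8\qquad\text{on } I .
\end{equation}
Differentiation gives
\[
e'=\frac{2n^2}{r^2}-\frac{3n}{r},\qquad
e''=-\Bigl(\frac{4n}{r^2}-\frac3r\Bigr)e'-\frac{4n^2}{r^3}+\frac{3n}{r^2}.
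\]
On $I$ this yields $r^{-2}<e'\leq2r^{-2}$ and $|e''|\leq9r^{-4}$. In particular, $(e-r)'>0$ on $I$. Together with (\ref{small}), this shows that $I=[a,a']$, where $a'<1/10$ and $\psi(a')=0$. Moreover, on $I$,
\[
\psi''=2-2(e')^2-2ee''\leq2-\frac{2(1-9r)}{r^4}<0 .
\]
Now $\psi(a)=a^2$, $\psi'(a)=2a>0$, and $\psi<0$ outside $I$. So $\psi$ attains its maximum at a single point $r_*\in(a,a')$, and $\psi''(r_*)<0$. We set
\[
\kappa=\psi(r_*).
\]
Then $b<a^2<\kappa\leq9b/8$.

Suppose that $r\leq a$. Then $R<\kappa$, and
\[
D_b=-(\kappa-R)(R-b)^2-(s+R-b)^2\leq0 .
\]
Equality holds exactly at the six points where $R=b$ and $s=0$. At these points $R-b$ and $s$ are local coordinates, so the Hessian of $D_b$ is negative definite.

Suppose next that $a\leq r\leq1/10$. Since $s+R-b=(r^2-b)e+r^3(1+\cos3\varphi)$, we have
\begin{align*}
D_b={}&-(r^2-b)^2\bigl(\kappa-\psi(r)\bigr)\\
&-2(r^2-b)\,e(r)\,r^3(1+\cos3\varphi)-r^6(1+\cos3\varphi)^2 .
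\end{align*}
All three terms are nonpositive. They vanish together exactly at the three points where $r=r_*$ and $\cos3\varphi=-1$. The Hessian there is negative definite, because $\psi''(r_*)<0$ and $e(r_*)>0$.
\end{proof}

Note that $D_b\to D_0$ as $b\to0$, and that
\begin{equation}\label{square}
D_b(x,y,0)=R^3-s^2=c^2 .
\end{equation}

\subsection{Four zeros on an ellipse}

The conic $\{h_0=0\}$ touches the line $t=0$ at $\gamma(0)$. We now move it off this line while keeping its four contacts with the sextic.

\begin{proposition}\label{ellipse}
There are a sextic $D=D_b$ as in Lemma \ref{nine} and a real quadratic form $h$ with the following properties.
\begin{enumerate}
\item The set $\Delta=\{h\geq0\}$ is a closed disc bounded by an ellipse in the chart $t=1$.
\item We have $D\leq0$ on $\Delta$, and $D$ has exactly thirteen zeros in $\Delta$.
\item Nine of these zeros lie in the interior of $\Delta$ and are nondegenerate local maxima of $D$.
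\item The other four lie on $\partial\Delta$. At each of them $dD\neq0$, and the restriction of $h$ to the curve $\{D=0\}$ has a nondegenerate local maximum.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be any real sextic form close to $D_0$. The zeros of $D_0$ along $\gamma$ are regular. Hence the zeros of $D$ outside the interior of $U$ are regular and form a closed curve
\[
\gamma_D(\varphi)=(\cos\varphi,\sin\varphi,t_D(\varphi)),
\]
which depends smoothly on $D$ and equals $\gamma$ for $D=D_0$.

Fix small disjoint intervals $J_1,\dots,J_4$ around $0,\pi,\pi/5,-\pi/5$, and let $(h,D)$ be close to $(h_0,D_0)$. By Lemma \ref{contact}, the function $h\circ\gamma_D$ is negative outside these intervals. On $J_i$ it has negative second derivative and an interior maximum. Denote the maximum point by $\varphi_i(h,D)$ and the maximum value by $M_i(h,D)$. Both depend smoothly on $(h,D)$.

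The derivative of $M_i$ with respect to $h$ is evaluation at $\gamma_D(\varphi_i)$. Four distinct points of a smooth conic impose independent conditions on quadratic forms. Therefore $M=(M_1,\dots,M_4)$ is a submersion in the variable $h$ near $(h_0,D_0)$.

First keep $D=D_0$. Choose $\lambda$ so that the line $x=\lambda t$ contains both points $\gamma(\pm\pi/5)$, and put $v=y(x-\lambda t)$. This quadratic form vanishes at all four contact points. By the implicit function theorem, there is a smooth family
\[
h_\eta=h_0+\eta v+O(\eta^2)\qquad\text{with}\qquad M(h_\eta,D_0)=0 .
\]
We have $(v\circ\gamma)'(0)=1$. Differentiating the equation $(h_\eta\circ\gamma)'(\varphi_1)=0$ gives
\[
\frac{d}{d\eta}\Big|_{\eta=0}\varphi_1(h_\eta,D_0)=-\frac{1}{(h_0\circ\gamma)''(0)}\neq0 .
\]
Thus, for small $\eta\neq0$, the first contact point has $t=1-\cos3\varphi_1>0$. The other three have $t>0$ by continuity. Fix such an $\eta$.

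Now let $b$ be sufficiently small and put $D=D_b$. The implicit function theorem gives a form $h$ close to $h_\eta$ with $M(h,D)=0$. The four contact points still have $t\neq0$, and $U$ still lies in the interior of $\Delta=\{h\geq0\}$.

The curve $\gamma_D$ meets $\Delta$ only at these four points, which lie on $\partial\Delta$. So $D$ has no zero in the connected set $\operatorname{int}\Delta\setminus\operatorname{int}U$. It is negative on $\partial U$, and hence on this whole set. Together with Lemma \ref{nine}, this proves (2), (3) and (4).

Finally, $D\geq0$ on the line $t=0$ by (\ref{square}). A point of $\Delta$ on this line would therefore be one of the thirteen zeros. All of them have $t\neq0$, which proves (1).
\end{proof}

\subsection{The quintic and its sheet near infinity}

Fix $D$ and $h$ as in Proposition \ref{ellipse}. By (\ref{square}),
\[
q=\frac{c^2-D}{t}
\]
is a form of degree five. For a real quadratic form $g(x,y,t)$ and $\delta\in\R$, define the quintic form
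\[
F_{g,\delta}=t\,(z^2-g)^2+2\delta c\,(z^2-g)+\delta^2q .
\]
In the chart $t=1$,
\begin{equation}\label{affine}
F_{g,\delta}=(z^2-g+\delta c)^2-\delta^2D .
\end{equation}

Since $h<0$ on the line $t=0$, the real quadric $\{z^2=h\}$ is an ellipsoid in $\R^3=\{t=1\}$. Fix a closed ball $B\subset\R^3$ that contains it in its interior.

\begin{lemma}\label{plane}
If $(g,\delta)$ is close to $(h,0)$, then the zeros of $F_{g,\delta}$ in $\RP^3\setminus\operatorname{int}B$ are regular and form a surface diffeomorphic to $\RP^2$.
\end{lemma}

\begin{proof}
On this compact set, $F_{h,0}=t(z^2-h)^2$ vanishes exactly on the plane $t=0$, and its differential is nonzero there. A compact regular zero set that avoids the boundary changes only by an isotopy under a small perturbation.
\end{proof}

\subsection{The twenty-two solitary points}

It remains to choose $(g,\delta)$ and to find the zeros in $B$. Let $K$ be the projection of $B$ to the $(x,y)$-plane. Consider the compact set
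\[
S=\{(x,y,\rho)\in K\times\R\ :\ \rho^2=D(x,y)\}
\]
and the function
\[
\Phi_{g,\delta}=g-\delta c+\delta\rho
\]
on $S$. For $\delta>0$, put $\rho=(z^2-g+\delta c)/\delta$. By (\ref{affine}), this substitution identifies the zeros of $F_{g,\delta}$ in $K\times\R$ with the set
\begin{equation}\label{cover}
\{(p,z)\in S\times\R\ :\ z^2=\Phi_{g,\delta}(p)\}.
\end{equation}

\begin{lemma}\label{thirteen}
For small $\delta>0$ there is a quadratic form $g$, which tends to $h$ as $\delta\to0$, such that $\{\Phi_{g,\delta}\geq0\}\subset S$ consists of exactly thirteen points:
\begin{enumerate}
\item the nine points over the interior zeros of $D$ in $\Delta$, where $\Phi_{g,\delta}>0$;
\item four points with $\rho>0$, where $\Phi_{g,\delta}$ has a nondegenerate local maximum of value $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Phi_{h,0}=h$. By Proposition \ref{ellipse}, the set $\{h\geq0\}\subset S$ consists of the thirteen points with $\rho=0$ over the zeros of $D$ in $\Delta$. The nine interior zeros give isolated points of $S$. At these points $\Phi_{g,\delta}$ remains positive for $(g,\delta)$ close to $(h,0)$.

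Let $p_1,\dots,p_4$ be the other four points. Near the projection of $p_i$, choose coordinates $(u,D)$ on the plane, centred at that point. Then $S$ is smooth near $p_i$, with coordinates $(u,\rho)$, and
\[
h=-\alpha_iu^2-\beta_i\rho^2+O\bigl((|u|+|\rho|)^3\bigr),
\]
where $\beta_i$ is the value of $-\partial h/\partial D$ at the point. Part (4) of Proposition \ref{ellipse} gives $\alpha_i>0$. The differentials $dh$ and $dD$ are nonzero and proportional there, and $D\leq0$ on $\Delta$. Hence $\beta_i>0$. Thus $p_i$ is a nondegenerate local maximum of $h$ on $S$.

Fix a small disc $V_i\subset S$ centred at $p_i$ in the coordinates $(u,\rho)$. For $(g,\delta)$ close to $(h,0)$, the function $\Phi_{g,\delta}$ has negative definite Hessian on $V_i$ and a unique maximum point, which is interior. Let $N_i(g,\delta)$ be the maximum value. By compactness, $\Phi_{g,\delta}$ is negative outside the four discs and the nine isolated points.

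The functions $N_i$ are smooth and vanish at $(h,0)$. Their derivatives with respect to $g$ at this point are evaluations at four distinct points of the ellipse, so they are independent. The implicit function theorem gives $g=g(\delta)$ with $g(0)=h$ and $N_1=\dots=N_4=0$.

It remains to check that the four maxima have $\rho>0$ when $\delta>0$. On $V_i$, the function $\Phi_{g,\delta}-\delta\rho$ is even in $\rho$. Therefore $\partial_\rho\Phi_{g,\delta}=\delta\neq0$ on $\{\rho=0\}$, and $\Phi_{g,\delta}(u,\rho)>\Phi_{g,\delta}(u,-\rho)$ for $\rho>0$. This excludes a maximum with $\rho\leq0$.
\end{proof}

Fix $\delta>0$ so small that both lemmas apply, and write $F=F_{g,\delta}$ and $\Phi=\Phi_{g,\delta}$. The set (\ref{cover}) has two points over each of the nine points in (1), and one over each of the four points in (2). These $22$ points are close to the ellipsoid, so they lie in the interior of $B$.

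At the first eighteen points $z\neq0$, so $x$, $y$ and $w=z^2-g+\delta c$ are local coordinates. In these coordinates $F=w^2-\delta^2D(x,y)$. This has a nondegenerate minimum, because $D$ has a nondegenerate maximum.

Near the last four points, $D>0$ and the relevant sheet of $S$ is the graph $\rho=\sqrt D$. Regard $\Phi$ as a function of $(x,y)$ on this sheet. Then (\ref{affine}) becomes
\[
F=(z^2-\Phi)\,\bigl(z^2-\Phi+2\delta\sqrt D\bigr).
\]
The second factor is positive, and the first has a nondegenerate minimum of value $0$. So $F$ has a nondegenerate minimum at these points as well. Together with Lemma \ref{plane}, this proves Theorem \ref{solitary}. \qed

\section{Proof of Theorem \ref{main}}

If $\R X\cong\RP^2\sqcup kS^2$, then $2k+1=\chi(\R X)\leq45$ by (\ref{PO}). Hence $k\leq22$.

Conversely, let $0\leq k\leq22$ and let $F$ be given by Theorem \ref{solitary}. Choose a linear function on $\R^3$ that takes distinct values at the $22$ solitary points. After adding a constant, we obtain an affine function that is positive at exactly $k$ of them and negative at the others. Let $L$ be the corresponding linear form, and consider
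\[
F_\varepsilon=F-\varepsilon\,t^4L
\]
for small $\varepsilon>0$.

Near each solitary point $p$, the polynomial $F_\varepsilon$ has a unique critical point. It is a nondegenerate minimum, of value $-\varepsilon L(p)+O(\varepsilon^2)$. By the Morse lemma with parameters, the zero set of $F_\varepsilon$ near $p$ is a smooth sphere if $L(p)>0$, and is empty if $L(p)<0$. Away from these points, the zeros of $F$ are regular, so the component $\RP^2$ persists and no other zero appears.

Thus all real zeros of $F_\varepsilon$ are regular, and they form $\RP^2\sqcup kS^2$. This remains true after a further small real perturbation. We choose that perturbation outside the discriminant, which is a proper algebraic subset of the space of quintic forms. The resulting surface is nonsingular over $\mathbb{C}$. For $k=22$, its real part has Euler characteristic $45$. \qed

\begin{remark}
Theorem \ref{main} determines the maximal Euler characteristic of a real quintic, but not its maximal number of components. Our surface has $23$ components, as does Orevkov's, while the known upper bound is $25$; see \cite{Orevkov}. We do not know whether $24$ or $25$ components can occur. Nor does our argument decide whether the upper bound in (\ref{PO}) is attained in degrees $d\geq6$.
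\end{remark}

\end{document}
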